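# Algebraic Cycles with Trivial Mumford–Griffiths Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective variety defined over $\overline{\mathbb Q}$, and let $\phi_X^{r,\nu}$, $\nu\ge2$, be the Mumford–Griffiths invariant of Lewis and S. Saito on $Gr_F^\nu\mathrm{CH}^r(X)$. We prove unconditionally that its kernel has the dimension of the continuum, and is not representable, as soon as the leading Hodge component of $\phi_X^{r,\nu}$ is nonzero. Nonrepresentability already occurs over algebraically closed fields of transcendence degree $\nu-1$. This gives a version of the Mumford–Roitman theorem over fields of small transcendence degree.

**Contents**

§0. Introduction
§1. Notation
§2. The Mumford invariant
§3. Cycle classes in $p$-adic cohomology
§4. Restriction to hyperplane sections over a number field
§5. Detecting classes in the kernel of $\phi_X^{r,\nu}$
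§6. Fields of small transcendence degree
§7. Examples
References

## §0. Introduction

Let $X$ be a smooth connected complex projective variety of dimension $d$, and write $\mathrm{CH}^r(X)$ for its Chow group with rational coefficients. Mumford [Mu] and Roitman [R] showed that holomorphic forms of degree at least two make Chow groups too large for the Abel–Jacobi map to control. Lewis and S. Saito [LS] studied a general form of Mumford's method, the Mumford–Griffiths invariants
$$\phi_X^{r,\nu}:Gr_F^\nu\mathrm{CH}^r(X)\to\nabla J^{r,\nu}(X).$$
Here $F$ is S. Saito's candidate for the Bloch–Beilinson filtration, and the target is built from de Rham cohomology relative to $\overline{\mathbb Q}$. They showed that the image is large under quite general conditions ([LS], Theorems 0.2 and 0.3). Their result on the kernel is more special.

**Theorem** ([LS], Theorem 0.4). *Let $X$ be defined over $\overline{\mathbb Q}$, with algebraic Künneth projectors, and let $\nu\ge2$. Suppose there are a curve $\Gamma$ and a variety $S$, smooth and projective over $\overline{\mathbb Q}$, and a cycle on $\Gamma\times S\times X$ whose class has a nonzero component in*
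$$H^{1,0}(\Gamma)\otimes H^{\nu-1,0}(S)\otimes H^{r-\nu,r}(X).$$
*Then $\ker\phi_X^{r,\nu}$ is uncountable.*

The curve $\Gamma$ is available for products of curves and for abelian varieties. It does not exist for a sufficiently general hypersurface of large degree (Example 7.2). Our purpose is to dispense with it.

If $X=X_o\times_{\overline{\mathbb Q}}\mathbb C$, the leading Hodge component of $\phi_X^{r,\nu}$ is a map
$$\mu_X^{r,\nu}:Gr_F^\nu\mathrm{CH}^r(X)\to\Omega^\nu_{\mathbb C/\overline{\mathbb Q}}\otimes_{\overline{\mathbb Q}}H^r(X_o,\Omega^{r-\nu}),$$
which we call the *Mumford invariant*. For zero-cycles it is the pull-back of holomorphic $\nu$-forms. Throughout, $\nu\ge2$ and $n=d-r$. Let $\mathcal K^{r,\nu}(X)$ be the group of those $z\in F^\nu\mathrm{CH}^r(X)$ which are algebraically equivalent to zero and satisfy $\phi_X^{r,\nu}(z)=0$.

**Theorem 0.1.** *Let $X$ be defined over $\overline{\mathbb Q}$, and assume $\mu_X^{r,\nu}\ne0$. Then $\ker\phi_X^{r,\nu}$ has dimension $2^{\aleph_0}$ over $\mathbb Q$.*

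*More precisely, let $f_i:Z_i\to X$ be countably many morphisms of smooth complex projective varieties with $\dim Z_i\le n+\nu-1$, equality holding for only finitely many $i$. Then the image of $\mathcal K^{r,\nu}(X)$ in*
$$\mathrm{CH}^r(X)\Big/\Big(F^{\nu+1}\mathrm{CH}^r(X)+\sum_if_{i*}\mathrm{CH}_n(Z_i)\Big)\tag{0.1.1}$$
*has dimension $2^{\aleph_0}$.*

The hypothesis $\mu_X^{r,\nu}\neq0$ follows from those of the theorem quoted above. It also holds for every variety over $\overline{\mathbb Q}$ covered by Theorems 0.2 and 0.3 of [LS] (Corollary 7.1). So for all these varieties the kernel is large along with the image. The next statement shows that the hypothesis is the natural one.

**Corollary 0.2.** *Let $X$ be defined over $\overline{\mathbb Q}$. Assume that $\nu=2$, or that $X$ satisfies the generalized Hodge conjecture. Then*
$$\dim_{\mathbb Q}\ker\phi_X^{r,\nu}=\dim_{\mathbb Q}Gr_F^\nu\mathrm{CH}^r(X).$$
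*Thus the kernel is uncountable if and only if the source is, and $\phi_X^{r,\nu}$ is injective only when its source is zero.*

Next we show that nonrepresentability is visible over very small fields. Transcendence degrees are taken over $\mathbb Q$.

**Theorem 0.3.** *Let $X$ be as in Theorem 0.1, and let $K\subset\mathbb C$ be algebraically closed of transcendence degree $\nu-1$. Let $f:Z\to X_{o,K}$ be a morphism of smooth projective $K$-schemes with $\dim Z\le n+\nu-1$. Then $\mathcal K^{r,\nu}(X)$ contains a class defined over $K$ which does not lie in $F^{\nu+1}\mathrm{CH}^r(X)+f_*\mathrm{CH}_n(Z_{\mathbb C})$.*

For zero-cycles the same proof gives a statement that involves no filtration.

**Theorem 0.4.** *Let $X$ be a smooth connected projective variety over an algebraically closed field $K$ of characteristic zero, with $H^0(X,\Omega_X^\nu)\ne0$. Assume that $\operatorname{trdeg}K\ge\nu$, or that $\operatorname{trdeg}K=\nu-1$ and $X$ is defined over $\overline{\mathbb Q}$. Then $\mathrm{CH}_0(X)$ is not supported on any closed subset $Z\subset X$ of dimension less than $\nu$.*

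The classical argument ([Bl], Appendix to Lecture 1) needs $\nu$ transcendentals beyond a field of definition of $X$ and $Z$. Here $Z$ may already involve all the transcendentals of $K$. The Bloch–Beilinson conjectures predict that $F^\nu$ vanishes over fields of transcendence degree $\nu-2$, so the value $\nu-1$ should be optimal.

Finally there is a version for varieties that are not defined over $\overline{\mathbb Q}$. When $W$ is a curve, the uncountability assertion in it is Theorem 7.2 of [LS], as completed by [MSa2].

**Theorem 0.5.** *Let $X$ and $S$ be smooth projective over $\mathbb C$, and let $W$ be smooth projective over $\overline{\mathbb Q}$. Assume that $X$ and $W$ have algebraic Künneth projectors. Suppose that, for some $1\le m\le\nu$, a cycle on $W_{\mathbb C}\times S\times X$ has a nonzero component in*
$$H^{m,0}(W_{\mathbb C})\otimes H^{\nu-m,0}(S)\otimes H^{r-\nu,r}(X).$$
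*Then the conclusions of Theorem 0.1 hold for $X$.*

We now describe the earlier work. Nontrivial cycles with trivial invariant were found on products by Asakura [As], Rosenschon–M. Saito [RS] and Kerr [Ke]. Green, Griffiths and Paranjape [GGP], extending examples of Schoen, Nori and Bloch, proved that a surface over a number field with $p_g>0$ acquires a nonzero Albanese kernel in transcendence degree one; see also [Ka]. The closest result is due to M. Saito [MSa1], who works with a filtration defined by realizations. For $X$ over a number field, he shows that a nonzero second graded piece contains a nonzero class defined in transcendence degree one. For the higher graded pieces he obtains the analogue under a conjecture of Beilinson and the generalized Hodge conjecture. For $\nu=2$, the nonvanishing of the kernel is therefore essentially contained in [GGP] and [MSa1].

Our basic strategy is taken from these two papers. One restricts a family of cycles to a hyperplane section of its base, chosen by Hilbert's irreducibility theorem as in Terasoma [Te]. The difficulty is to see that the class survives at the generic point of the section, and modulo cycles supported on a given $Z$. We measure Galois representations by the multiplicity of the Hodge–Tate weight $0$; the use of $p$-adic Hodge theory to obstruct coniveau goes back to [BE]. Divisors contribute nothing to this multiplicity, a constant $Z$ contributes a bounded amount, and the vanishing cohomology contributes as much as we please. When $Z$ varies, as in Theorems 0.3 and 0.4, we extend the class supported on $Z$ to a larger base, where it can be tested on a fibre along which $Z$ is constant.

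**Remarks 0.6.** (1) For $\nu\ge3$ we have not removed the generalized Hodge conjecture from Corollary 0.2. It is used only to exclude the case $\mu_X^{r,\nu}=0$, $\phi_X^{r,\nu}\ne0$.

(2) To verify $\mu_X^{r,\nu}\ne0$ in examples one must produce cycles in $F^\nu$. As in [LS], we use Künneth projectors for this.

(3) Theorem 0.4 does not treat varieties with moduli over a field of transcendence degree exactly $\nu-1$.

## §1. Notation

(i) Fields of definition are subfields of $\mathbb C$, except in Theorem 0.4. The category of smooth projective $k$-schemes is $\mathcal C_k$, and $\mathcal C=\mathcal C_{\mathbb C}$. We write $A^r(X)\subset\mathrm{CH}^r(X)$ for the classes algebraically equivalent to zero.

(ii) For $\xi\in\mathrm{CH}^r(V\times X)$ and $v\in V(\mathbb C)$, the fibre of $\xi$ at $v$ is $\xi(v)\in\mathrm{CH}^r(X)$. If $V$ is smooth and projective, $\xi^{\nu,0}$ is the component of the class of $\xi$ in $H^0(V,\Omega^\nu)\otimes H^r(X,\Omega^{r-\nu})$.

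(iii) $F$ is the filtration $F_B$ of [LS], Definition 2.4. Thus $F^0\mathrm{CH}^r=\mathrm{CH}^r$, and $F^{j+1}\mathrm{CH}^r(X)$ is the sum of the groups $\Gamma_*F^j\mathrm{CH}^s(V)$, where $V\in\mathcal C$ and the correspondence $\Gamma$ induces the zero map $H^{2s-j}(V)\to H^{2r-j}(X)$. Correspondences preserve $F$. If a correspondence $\pi\in\mathrm{CH}^d(X\times X)$ kills $H^{2r-j}(X)$ for $0\le j<a$, then by definition
$$\pi_*^a\,\mathrm{CH}^r(X)\subset F^a\mathrm{CH}^r(X).\tag{1.1}$$

(iv) $C(X)$ is the assertion that the Künneth projectors of $X$ are algebraic. It follows from the Lefschetz standard conjecture $B(X)$; see [Kl].

(v) Fix a prime $p$. For a variety $U$ over a finitely generated field $k$, put $\bar U=U\times_k\bar k$ and $H^i(\bar U)=H^i_{\text{ét}}(\bar U,\mathbb Q_p)$. A *representation* is a continuous finite-dimensional $\mathbb Q_p$-representation of $G_k=\mathrm{Gal}(\bar k/k)$. We write $D(U)$ for the bounded derived category of constructible $\mathbb Q_p$-sheaves [BS]. Cohomology of $U$ itself is continuous étale cohomology, with the cycle classes of [Ja].

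## §2. The Mumford invariant

In this section $X=X_o\times_{\overline{\mathbb Q}}\mathbb C$. We recall from [LS], §3 the arithmetic cycle class
$$c^r:\mathrm{CH}^r(X)\to\mathbb H^{2r}(\Omega^{\bullet\ge r}_{X/\overline{\mathbb Q}}).$$
It is defined for every object of $\mathcal C$ and commutes with correspondences. It sends $F^a$ into the $a$-th step of the Leray filtration, and $\phi_X^{r,a}$ is the induced map on graded pieces ([LS], Proposition 3.7 and its proof).

Write $\mathrm{Fil}$ for the Hodge filtration. By Hodge–de Rham degeneration, the filtered complex $R\Gamma(X_o,\Omega^\bullet)$ is isomorphic to its cohomology. For $K\supset\overline{\mathbb Q}$ the Künneth formula therefore gives
$$\mathbb H^{2r}(\Omega^{\bullet\ge r}_{X_{o,K}/\overline{\mathbb Q}})\simeq\bigoplus_aH^a\big(\Omega^\bullet_{K/\overline{\mathbb Q}}\otimes\mathrm{Fil}^{r-\bullet}H^{2r-a}_{DR}(X_o),\,d\otimes1\big).$$
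This decomposition is functorial in $K$ and splits the Leray filtration. For $K=\mathbb C$, the $a$-th summand is $\nabla J^{r,a}(X)$. Reduction modulo $\mathrm{Fil}^{r-\nu+1}$ gives an exact sequence
$$0\to H^\nu_{DR}(\mathbb C/\overline{\mathbb Q})\otimes\mathrm{Fil}^{r-\nu+1}H^{2r-\nu}_{DR}(X_o)\to\nabla J^{r,\nu}(X)\to\Omega^\nu_{\mathbb C/\overline{\mathbb Q}}\otimes H^r(X_o,\Omega^{r-\nu}).\tag{2.0.1}$$
We define $\mu_X^{r,\nu}$ as the composite of $\phi_X^{r,\nu}$ with the last arrow.

Suppose $V\in\mathcal C_k$ and $\xi$ are defined over $k\supset\overline{\mathbb Q}$, and that $\xi(v)\in F^\nu$. By functoriality of the cycle class,
$$\mu_X^{r,\nu}(\xi(v))\ \text{ maps to }\ v^*\xi^{\nu,0}\ \text{ in }\ \Omega^\nu_{\mathbb C/k}\otimes H^r(X_o,\Omega^{r-\nu}).\tag{2.0.2}$$
If $V$ is connected and $v$ is generic over $k$, then $v^*$ is injective on forms.

**Lemma 2.1.** *Let $a\ge1$. If $z\in F^a\mathrm{CH}^r(X)$ is defined over a field $K\supset\overline{\mathbb Q}$ of transcendence degree less than $a$, then $c^r(z)=0$. In particular $\phi_X^{r,a}(z)=0$.*

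*Proof.* The components of index less than $a$ vanish because $z\in F^a$. The others vanish because $\Omega^j_{K/\overline{\mathbb Q}}=0$ for $j\ge a$. $\square$

**Lemma 2.2.** *The following are equivalent.*

(a) $\mu_X^{r,\nu}\ne0$.

(b) *There are a connected $W\in\mathcal C$, a dense open $W'\subset W$ and a class $\xi\in\mathrm{CH}^r(W\times X)$ such that $\xi^{\nu,0}\ne0$ and $\xi(w)\in F^\nu$ for all $w\in W'(\mathbb C)$.*

(c) *There are such data defined over $\overline{\mathbb Q}$, with $\dim W=\nu$ and $\xi(w)\in A^r(X)$.*

*Proof.* Clearly (c) implies (b). Applying (2.0.2) at a generic point shows that (b) implies (a).

Let $\mu_X^{r,\nu}(z)\ne0$. Write $z=\xi(w_1)$, with $W$ and $\xi$ defined over $\overline{\mathbb Q}$ and $w_1$ generic. Then $\xi^{\nu,0}\ne0$ by (2.0.2). The relation $z\in F^\nu$ is witnessed by finitely many varieties, cycles and rational equivalences, together with the vanishing of finitely many maps on cohomology. Spread these over a smooth connected $\overline{\mathbb Q}$-variety dominating $W$. The maps on cohomology are maps of local systems, so they vanish at every point. Hence $\xi(w)\in F^\nu$ for $w$ in a dense open $W'$ defined over $\overline{\mathbb Q}$.

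Replace $W$ by a general linear section of dimension $\nu$. The weak Lefschetz theorem preserves $\xi^{\nu,0}\ne0$. Finally subtract $W\times\xi(w_0)$ from $\xi$, for some $w_0\in W'(\overline{\mathbb Q})$. $\square$

**Lemma 2.3.** *Under the assumptions of Corollary 0.2, $\mu_X^{r,\nu}=0$ implies $\phi_X^{r,\nu}=0$.*

*Proof.* Write $z\in F^\nu$ as $\xi(w_1)$, as above. Then $\xi^{\nu,0}=0$. So the image $I$ of
$$\xi^*:H^{2n+\nu}(X,\mathbb Q(n))\to H^\nu(W_{\mathbb C},\mathbb Q)$$
has no part of type $(\nu,0)$ or $(0,\nu)$.

We claim that $I$ vanishes on a dense open $U\subset W_{\mathbb C}$. For $\nu=2$ this is the Lefschetz $(1,1)$ theorem. In general, $I$ is the isomorphic image of a Hodge substructure $I'$, which has Hodge coniveau at least $n+1$ in $H^{2n+\nu}(X)$. By assumption $I'$ is supported on a closed subset $Z$ of codimension $n+1$. Apply the moving lemma over $\mathbb C(W)$. Over some dense open $U$, the class $\xi$ is then represented by a cycle disjoint from $U\times Z$. This proves the claim.

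By specialization we may take $U$ over $\overline{\mathbb Q}$. Thus $\phi_X^{r,\nu}(z)$ has image zero in $H^\nu_{DR}(\mathbb C/\overline{\mathbb Q})\otimes H^{2r-\nu}_{DR}(X_o)$. It also lies in the first term of (2.0.1), which injects into this group. $\square$

## §3. Cycle classes in $p$-adic cohomology

In §§3–4, $k$ is finitely generated over $\mathbb Q$ and $X\in\mathcal C_k$. We fix an embedding of $k$ into a finite extension $L$ of $\mathbb Q_p$.

*3.1. The Hodge–Tate weight $0$.* For a representation $A$, let $A^{ss}$ be the semisimplification of its restriction to $G_L$, and put
$$h(A)=\dim_L(A^{ss}\otimes\mathbb C_p)^{G_L}\le\dim A.$$
The function $h$ is additive in exact sequences. Call $A$ *effective* if $A^{ss}\otimes\mathbb C_p$ is a sum of modules $\mathbb C_p(-a)$ with $a\ge0$. Subquotients and extensions of effective representations are effective. For effective $A$ and $A'$ we have $h(A\otimes A')=h(A)h(A')$ and $h(A(-1))=0$.

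For $Y\in\mathcal C_k$ there is the Hodge–Tate decomposition
$$H^i(\bar Y)\otimes\mathbb C_p\simeq\bigoplus_aH^{i-a}(Y,\Omega^a)\otimes_k\mathbb C_p(-a),$$
which is compatible with algebraic correspondences ([Fa]; [Ts], Appendix). So $H^i(\bar Y)$ is effective, and
$$h\big(H^i(\bar Y)(a)\big)=\dim_kH^{i-a}(Y,\Omega^a).\tag{3.1.1}$$

**Lemma 3.2.** *Let $U$ be smooth and quasiprojective over $k$, and let $U'\subset U$ be open and dense. Then $H^i(\bar U)$ is effective, and the kernel and cokernel of $H^i(\bar U)\to H^i(\bar U')$ have $h=0$.*

*Proof.* Stratify $U\setminus U'$ by smooth subvarieties $Z_j$ of codimension $c_j\ge1$. By purity, the kernel and cokernel are iterated extensions of subquotients of the $H^*(\bar Z_j)(-c_j)$. The same applies to the inclusion of $U$ in a smooth projective compactification. Both assertions follow by induction on the dimension. $\square$

*3.3. The representation $T$.* Put $H=H^{2n+\nu}(\bar X)(n)$. The subrepresentations $T'\subset H$ with $h(H/T')=0$ are closed under intersection. Let $T$ be the smallest. Then
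$$\mathrm{Hom}_{G_k}(T,A)=0\quad\text{whenever }h(A)=0.\tag{3.3.1}$$

Let $V\in\mathcal C_k$ and $\xi\in\mathrm{CH}^r(V\times X)$, with $\xi^{\nu,0}\ne0$. This says that $\xi^*:H^n(X,\Omega^{n+\nu})\to H^0(V,\Omega^\nu)$ is nonzero. By complex conjugation, so is $\xi^*:H^{n+\nu}(X,\Omega^n)\to H^\nu(V,\mathcal O)$. Hence $h(\xi^*T)=h(\xi^*H)>0$, and Lemma 3.2 shows that
$$\xi^*:T\to H^\nu(\bar V^\circ)\ \text{ is nonzero for every dense open }V^\circ\subset V.\tag{3.3.2}$$

*3.4. The class $\theta$.* What follows is a dual form of the higher $p$-adic Abel–Jacobi maps of [Ja] and [Ra]. Let $U$ be smooth over $k$ and let $f:\mathcal X\to U$ be smooth and projective. Put $M(\mathcal X)=Rf_*\mathbb Q_p(n)[2n]$. By Poincaré duality, the class of a cycle $z$ on $\mathcal X$ of dimension $n+\dim U$ is a morphism
$$[z]:M(\mathcal X)\to\mathbb Q_p$$
in $D(U)$. We call such a $z$ a *relative $n$-cycle*. For a relative correspondence $\Gamma$ one has $[\Gamma_*z]=[z]\circ\Gamma^*$.

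By [De1], $M(X)\in D(k)$ is the direct sum of its shifted cohomology groups. So we can fix a morphism $\iota:T[-\nu]\to M(X)$ inducing the inclusion $T\subset H$ in degree $\nu$. Put
$$\Theta(U)=\mathrm{Hom}_{D(U)}(T[-\nu],\mathbb Q_p)=\mathrm{Hom}_{D(k)}(T[-\nu],R\Gamma(\bar U)).$$
For $z\in\mathrm{CH}^r(U\times X)$, define $\theta(z)=[z]\circ\iota\in\Theta(U)$. This commutes with pull-back in $U$ and with finite étale traces.

Every $\theta\in\Theta(U)$ has a *geometric part* $\bar\theta:T\to H^\nu(\bar U)$. The geometric part of $\theta(z)$ is $z^*|_T$.

If $U$ is affine of dimension $\nu-1$, then $R\Gamma(\bar U)$ has no cohomology above degree $\nu-1$. Each subrepresentation $R\subset H^{\nu-1}(\bar U)$ then gives, by truncation, a map
$$\epsilon_R:\Theta(U)\to\mathrm{Hom}_{D(k)}\big(T[-\nu],\,(H^{\nu-1}(\bar U)/R)[1-\nu]\big).$$

**Lemma 3.5.** *Let $D$ be a smooth irreducible $k$-variety and let $\xi\in\mathrm{CH}^r(D\times X)$. Let $g:\mathcal Z\to D\times X$ be a morphism of smooth projective $D$-schemes. Let $k'\supset k$ be finitely generated, and let $f':Z'\to X_{k'}$ be a morphism in $\mathcal C_{k'}$. Suppose that $v\in D(\mathbb C)$ has transcendence degree $\dim D$ over $k'$, and that*
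$$\xi(v)\in F^{\nu+1}\mathrm{CH}^r(X_{\mathbb C})+g_*\mathrm{CH}_n(\mathcal Z_v)+f'_*\mathrm{CH}_n(Z'_{\mathbb C}).$$
*Then there are a dense affine open $U\subset D$, a morphism $f'':Z''\to X$ in $\mathcal C_k$ with $\dim Z''\le\dim Z'$, and relative $n$-cycles $z_1$ on $\mathcal Z_U$ and $z_2$ on $U\times Z''$, such that*
$$\theta(\xi)|_U=\theta(g_*z_1)+\theta(f''_*z_2).$$
*If $Z'$ is empty, so is $Z''$.*

*Proof.* We first show that any class $z\in F^j$, on any complex variety, has a model $(\mathcal X,z)$ over a smooth finitely generated $k$-subalgebra of $\mathbb C$ for which $[z]$ vanishes on $\tau_{<j}M(\mathcal X)$. Here $M$ is formed using the dimension of $z$.

For $j=0$ this holds for degree reasons. For the inductive step let $z=\Gamma_*y$, with $y\in F^j\mathrm{CH}^s(V)$ and $\Gamma$ as in §1(iii). On a model, $\Gamma^*:M(\mathcal X)\to M(\mathcal V)$ is zero on $\mathcal H^j$, since this map of lisse sheaves is the transpose of $H^{2s-j}(V)\to H^{2r-j}(X)$. So its restriction to $\tau_{\le j}M(\mathcal X)$ factors through $\tau_{<j}M(\mathcal V)$, where $[y]$ vanishes. This completes the induction.

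Since $\iota$ factors through $\tau_{\le\nu}M(X)$, it follows that $\theta$ kills a suitable model of any class in $F^{\nu+1}\mathrm{CH}^r(X_{\mathbb C})$.

Spread $Z'$ and $f'$ to a smooth projective family $\mathcal Z'\to B'$, where $B'$ is smooth and $k(B')=k'$. By what we have shown, a relation of the desired shape holds over the spectrum $U_1$ of a smooth finitely generated $k$-subalgebra of $\mathbb C$. The morphism $U_1\to D\times B'$ dominates a component, by the assumption on $v$. We shrink $U_1$ so that this morphism is smooth.

Choose a closed point $b\in B'$ over which the fibre of $U_1$ is nonempty. This fibre is smooth over $D$. It therefore receives a $D$-morphism from a finite étale cover $U_2$ of some dense affine open $U\subset D$. Let $Z''$ be $\mathcal Z'_b$, regarded as a $k$-scheme. Pull the relation back to $U_2$, take its trace down to $U$, and divide by the degree. $\square$

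**Lemma 3.6.** *Let $f:Z\to X$ be a morphism in $\mathcal C_k$ with $\dim Z\le n+\nu-1$. Let $U$ be smooth and affine of dimension $\nu-1$, and let $z$ be a relative $n$-cycle on $U\times Z$. Then $\epsilon_R(\theta(f_*z))=0$ for some $R$ with*
$$h(R)\le\dim H^{n+\nu-1}(Z,\Omega^n).$$

*Proof.* By (3.1.1), $h(H^\nu M(Z))=\dim H^{n+\nu}(Z,\Omega^n)=0$. By (3.3.1), the morphism $f^*\iota:T[-\nu]\to M(Z)$ is zero on $H^\nu$. Hence it factors through $\tau_{\le\nu-1}M(Z)$.

Let $R$ be the image of $[z]:H^{\nu-1}M(Z)\to H^{\nu-1}(\bar U)$. The stated bound follows from (3.1.1). A morphism from $\tau_{\le\nu-1}M(Z)$ to an object concentrated in degree $\nu-1$ is determined by its effect on $H^{\nu-1}$. So the composite $\tau_{\le\nu-1}M(Z)\to(H^{\nu-1}(\bar U)/R)[1-\nu]$ is zero. $\square$

## §4. Restriction to hyperplane sections over a number field

Let $P$ be a dense open subset of a projective space over $k$, and let $\mathcal F$ be a lisse $\mathbb Q_p$-sheaf on $P$. A point $t\in P(k)$ is *Galois generic* for $\mathcal F$ if $G_k$ and $\pi_1(P)$ have the same image in $\mathrm{GL}(\mathcal F_t)$. In that case every subrepresentation of $\mathcal F_t$ extends to a lisse subsheaf.

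**Lemma 4.1** ([Se], §10.6; [Te]). *The Galois generic points with coordinates in $\mathbb Q$ are Zariski dense in $P$.*

*Proof.* The image $G$ of $\pi_1(P)$ is a compact $p$-adic Lie group, so its Frattini subgroup $\Phi$ is open. Let $P'\to P$ be the connected covering with group $G/\Phi$. A point $t$ is Galois generic as soon as the fibre $P'_t$ is connected.

Let $u$ be a transcendence basis of $k$ and let $\tau$ be affine coordinates on $P$. Write $k(P')$ as a simple extension of $\mathbb Q(u,\tau)$. By Hilbert's theorem, its defining polynomial remains irreducible over $\mathbb Q(u)$ for a Zariski dense set of rational values of $\tau$. $\square$

Now let $W$ be smooth, projective and geometrically connected of dimension $m\ge1$ over a number field $k_0\subset k$. Let $S\in\mathcal C_k$ be geometrically connected of dimension $\nu-m\ge0$, and put $V=W_k\times S$. Fix an integer $N\ge0$.

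For a smooth hyperplane section $Y\subset W_k$, let $E$ be the cokernel of $H^{m-1}(\bar W)\to H^{m-1}(\bar Y)$. By (3.1.1), Serre duality and adjunction,
$$h(E)\ge\dim H^0(W,\omega_W(Y))-\dim H^0(W,\omega_W)-\dim H^{m-1}(W,\mathcal O).$$
We choose a projective embedding of $W$ over $k_0$ so ample that a general pencil is a Lefschetz pencil and
$$h(E)>N+\dim T.\tag{4.1.1}$$

Let $P$ be a dense open set of smooth hyperplane sections $Y_t$, and put $D_t=Y_t\times S$. Let $\mathcal R$, $\mathcal E$ and $\mathcal H$ be the lisse sheaves on $P$ with stalks $H^{m-1}(\bar Y_t)$, $E$ and $H^\nu(\bar V,\bar D_t)$ respectively.

The sheaf $\mathcal E$ is isomorphic to the vanishing cohomology, so it is absolutely irreducible on $\bar P$ ([De3], 5.5, together with the hard Lefschetz theorem). For $m=1$ this is the statement that the monodromy is the full symmetric group.

Fix $t\in P(k)$ which is Galois generic for $\mathcal R\oplus\mathcal H$, and put $D=D_t$. Then $D$ is irreducible over $k$. For $m=1$ this uses the genericity of $t$.

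**Theorem 4.2.** *Let $V^\circ\subset V$ be an open set such that $U=V^\circ\cap D$ is nonempty and affine. Let $\theta\in\Theta(V^\circ)$. If $\epsilon_R(\theta|_U)=0$ for some $R$ with $h(R)\le N$, then $\bar\theta=0$.*

The proof rests on the following lemma.

**Lemma 4.3.** *Let $T'\subset H^\nu(\bar V,\bar D)$ be a subrepresentation with $h(T')\le N+\dim T$. Then its image $I$ in $H^\nu(\bar V)$ has $h(I)=0$.*

*Proof of Theorem 4.2.* Define $C\in D(k)$ by a distinguished triangle
$$C\to R\Gamma(\bar V^\circ)\to(H^{\nu-1}(\bar U)/R)[1-\nu].$$
The triangle $R\Gamma(\bar V^\circ,\bar U)\to R\Gamma(\bar V^\circ)\to R\Gamma(\bar U)$ maps to this one. Comparing the long exact sequences, and using $H^\nu(\bar U)=0$, we find
$$H^\nu(C)=H^\nu(\bar V^\circ,\bar U)/\partial R.$$
By hypothesis $\theta$ lifts to $C$. Hence $\bar\theta$ lifts to a map of representations $\sigma:T\to H^\nu(C)$.

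By Lemma 3.2 and the five lemma, the restriction $H^\nu(\bar V,\bar D)\to H^\nu(\bar V^\circ,\bar U)$ has kernel and cokernel with $h=0$. So the induced map $q:H^\nu(\bar V,\bar D)\to H^\nu(C)$ satisfies
$$h(\ker q)\le N,\qquad h(\operatorname{coker}q)=0.$$
By (3.3.1), $\sigma(T)$ lies in the image of $q$. Put $T'=q^{-1}\sigma(T)$. Then $h(T')\le N+\dim T$, so Lemma 4.3 applies. The image of $I$ in $H^\nu(\bar V^\circ)$ is $\bar\theta(T)$. Thus $h(\bar\theta(T))=0$, and $\bar\theta=0$ by (3.3.1). $\square$

*Proof of Lemma 4.3.* By the Lefschetz theorems, $H^a(\bar W)\to H^a(\bar Y_t)$ is surjective for $a\ne m-1$. With $Q=H^{\nu-m}(\bar S)$, we therefore have an exact sequence of sheaves on $P$,
$$0\to\mathcal E\otimes Q\to\mathcal H\to H^\nu(\bar V).$$
Extend $T'$ to a lisse subsheaf $\mathcal T'\subset\mathcal H$. Since $\mathcal E$ is absolutely irreducible on $\bar P$, we have $\mathcal T'\cap(\mathcal E\otimes Q)=\mathcal E\otimes Q'$ for a subrepresentation $Q'\subset Q$. Now $h(E)h(Q')\le h(T')$, so (4.1.1) forces $h(Q')=0$.

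Let $P_1\subset P$ be a dense affine open subset of a general line defined over $k$. Let $\mathcal Y\to P_1$ be the family of hyperplane sections, and put $\mathcal D=\mathcal Y\times S$. The sequence $0\to\mathcal E\otimes Q'\to\mathcal T'\to I\to0$ gives an exact sequence of representations
$$H^0(\bar P_1,\mathcal T')\to I\to H^1(\bar P_1,\mathcal E)\otimes Q'.$$
The curve $\bar P_1$ has cohomological dimension one. So $H^1(\bar P_1,\mathcal E)$ is a quotient of $H^1(\bar P_1,\mathcal R)\subset H^m(\bar{\mathcal Y})$, and is effective. The last term of the sequence thus has $h=0$. It remains to show that $h(I_0)=0$, where $I_0$ is the image of $H^0(\bar P_1,\mathcal H)$ in $H^\nu(\bar V)$.

By the Leray spectral sequence, every element of $H^0(\bar P_1,\mathcal H)$ lifts to $H^\nu(\bar V\times\bar P_1,\bar{\mathcal D})$. So for each $x\in I_0$ there is $y\in H^{\nu-1}(\bar V)\otimes H^1(\bar P_1)$ such that $x+y$ vanishes on $\bar{\mathcal D}$. By Lemma 3.2, $h(H^1(\bar P_1))=0$. It follows that the image of $I_0$ in $H^\nu(\bar{\mathcal D})$ has $h=0$.

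Finally, $\mathcal D\to V$ is birational. By Lemma 3.2 again, the kernel of $H^\nu(\bar V)\to H^\nu(\bar{\mathcal D})$ has $h=0$. Hence $h(I_0)=0$. $\square$

## §5. Detecting classes in the kernel of $\phi_X^{r,\nu}$

**Proposition 5.1.** *Let $X,S\in\mathcal C$ and $W\in\mathcal C_{\overline{\mathbb Q}}$ be connected, with $\dim W\ge1$ and $\dim W+\dim S=\nu$. Let $W'\subset W$ be open and dense. Let $\xi\in\mathrm{CH}^r(W_{\mathbb C}\times S\times X)$ satisfy $\xi^{\nu,0}\ne0$, and let the $f_i$ be as in Theorem 0.1. Then there is a divisor $Y\subset W$, defined over $\overline{\mathbb Q}$, such that the classes*
$$\xi(v),\qquad v\in(Y\cap W')(\mathbb C)\times S(\mathbb C),$$
*span a subspace of dimension $2^{\aleph_0}$ in the quotient* (0.1.1).

*Proof.* Let $f:Z\to X$ be the disjoint union of the finitely many $f_i$ with $\dim Z_i=n+\nu-1$. Choose a number field $k_0$ over which $W$ and $W'$ are defined. Choose a finitely generated $k\supset k_0$ over which $X$, $S$, $\xi$ and $f$ are defined. Apply §4 with
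$$N=\dim H^{n+\nu-1}(Z,\Omega^n).$$
By Lemma 4.1 we may take $Y=Y_t$ to be defined over $k_0$ and to meet $W'$.

Let $k_\infty\supset k$ be a countable field over which all the $f_i$ are defined. Choose a finite surjection from an affine open subset of $(Y\cap W')\times S$ to $\mathbb A^{\nu-1}_k$. Since $\nu\ge2$, there are $2^{\aleph_0}$ complex points of $\mathbb A^{\nu-1}$ whose coordinates are jointly algebraically independent over $k_\infty$. Lift them to points $v_\lambda$. We claim that the $\xi(v_\lambda)$ are linearly independent in (0.1.1). This suffices, because $\mathrm{CH}^r(X)$ has cardinality at most $2^{\aleph_0}$.

Suppose there is a relation in which $\xi(v_0)$ has nonzero coefficient. It involves finitely many other $v_\lambda$, and finitely many $Z_i$ of dimension at most $n+\nu-2$. All these are defined over a finitely generated field $k'\supset k$ over which $v_0$ has transcendence degree $\nu-1$. Let $Z'$ be the disjoint union of those $Z_i$ and of resolutions of the supports of cycles representing the other $\xi(v_\lambda)$. Then $\dim Z'\le n+\nu-2$, and
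$$\xi(v_0)\in F^{\nu+1}\mathrm{CH}^r(X)+f_*\mathrm{CH}_n(Z)+f'_*\mathrm{CH}_n(Z'_{\mathbb C}).$$

Apply Lemma 3.5 with $D=Y\times S$ and $\mathcal Z=D\times Z$, and then Lemma 3.6 to $Z\sqcup Z''$. As $H^{n+\nu-1}(Z'',\Omega^n)=0$, we obtain $\epsilon_R(\theta(\xi)|_U)=0$ with $h(R)\le N$. By Theorem 4.2, the map $\xi^*:T\to H^\nu(\bar V^\circ)$ is zero for $V^\circ=V\setminus(D\setminus U)$. This contradicts (3.3.2). $\square$

*Proof of Theorem 0.1.* Take $W$, $W'$ and $\xi$ as in Lemma 2.2(c), and apply Proposition 5.1 with $S$ a point. For $w\in(Y\cap W')(\mathbb C)$, the class $\xi(w)$ lies in $F^\nu\cap A^r(X)$. It is defined over a field of transcendence degree at most $\nu-1$. By Lemma 2.1 it lies in $\mathcal K^{r,\nu}(X)$. $\square$

*Proof of Corollary 0.2.* If $\mu_X^{r,\nu}\ne0$, both dimensions equal $2^{\aleph_0}$. Otherwise $\phi_X^{r,\nu}=0$ by Lemma 2.3. $\square$

*Proof of Theorem 0.5.* We may assume $W$ and $S$ connected. Let $\xi_0$ be the given cycle. Let $\pi_X$ and $\pi_W$ be cycles inducing the projectors onto $H^{2r-\nu}(X)$ and $H^{2\dim W-m}(W)$. By specialization we may take $\pi_W$ over $\overline{\mathbb Q}$. Put
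$$\xi=\pi_X^\nu\circ\xi_0\circ(\pi_W^m\times\Delta_S).$$
The given Künneth component is unchanged, and all fibres of $\xi$ lie in $F^\nu$ by (1.1).

Let $w\in W(\mathbb C)$ have transcendence degree less than $m$. By (1.1) and Lemma 2.1, the zero-cycle $\pi^m_{W*}(w)$ has trivial arithmetic cycle class. For each $s\in S(\mathbb C)$, the class $\xi(w,s)$ is its image under a correspondence. Hence $c^r(\xi(w,s))=0$.

Subtract the constant family $\xi(w_0,s_0)$, where $w_0\in W(\overline{\mathbb Q})$. Then $\xi(w,s)\in\mathcal K^{r,\nu}(X)$ for all such $w$ and $s$. Now cut $W$ and $S$ down to general linear sections of dimensions $m$ and $\nu-m$, taking a single point of $S$ if $m=\nu$. By weak Lefschetz we still have $\xi^{\nu,0}\ne0$. Proposition 5.1 finishes the proof. $\square$

## §6. Fields of small transcendence degree

We need two further facts.

(A) Let $V^\circ$ be a smooth locally closed subvariety of projective space, of pure dimension $a$, and let $Y^\circ$ be a general hyperplane section. Then $H^i(\bar V^\circ,\bar Y^\circ;\mathcal F)=0$ for $i<a$ and every lisse sheaf $\mathcal F$. This follows from the Lefschetz theorem for homotopy groups ([GM], Part II, 5.1).

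(B) In a smooth projective family over a smooth connected base, a monodromy invariant class on a fibre is the restriction of a class on any smooth compactification of the total space ([De2], 4.1.1).

**Proposition 6.1.** *Let $X=X_o\times_{\overline{\mathbb Q}}\mathbb C$. Let $W\in\mathcal C_{\overline{\mathbb Q}}$ be connected of dimension $\nu$, let $W'\subset W$ be open and dense, and let $\xi\in\mathrm{CH}^r(W\times X_o)$ satisfy $\xi^{\nu,0}\ne0$. Let $K$ and $f:Z\to X_{o,K}$ be as in Theorem 0.3. Then there is $w\in W'(K)$ with*
$$\xi(w)\notin F^{\nu+1}\mathrm{CH}^r(X)+f_*\mathrm{CH}_n(Z_{\mathbb C}).$$

*Proof. Step 1: a spread of $Z$.* Choose a connected $B\in\mathcal C_{\overline{\mathbb Q}}$ of dimension $\nu-1$ and a generic point $\beta\in B(K)$, such that $f$ is defined over $\overline{\mathbb Q}(B)\subset K$. Choose a smooth projective $\mathcal Z$ with a morphism to $B$ whose fibre at $\beta$ is $Z$. Over a dense open $B^\circ$, this morphism is smooth and $f$ extends to $g:\mathcal Z^\circ\to B^\circ\times X_o$. We descend all these data, with $W$, $W'$ and $\xi$, to a number field $k$ for which there is a point $b\in B^\circ(k)$.

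The morphism $g^*\iota:T[-\nu]\to M(\mathcal Z^\circ)$ is zero on $\mathcal H^\nu$. Indeed, this can be checked at $b$, where it holds as in Lemma 3.6. So $g^*\iota$ factors through a morphism
$$\alpha:T[-\nu]\to M':=\tau_{\le\nu-1}M(\mathcal Z^\circ)$$
in $D(B^\circ)$. Let $\mathcal L$ be the dual of $M'$. Its cohomology sheaves are lisse and lie in degrees $\ge1-\nu$. We keep the notation $\alpha$, $\mathcal L$ for pull-backs.

*Step 2: the choice of $w$.* Put $V_1=B\times W$ and $V_1^\circ=B^\circ\times W'$. Let $V\subset V_1$ be a general complete intersection of very ample divisors, of dimension $\nu$ and defined over $k$. It maps onto $B$, and $\mathcal Z_V=\mathcal Z\times_BV$ is smooth by Bertini's theorem. Put $V^\circ=V\cap V_1^\circ$.

Apply §4 with $V$ in place of $W$, with $S$ a point and with $N=0$. Shrink $P$ so that the schemes $\mathcal Z_{Y_t}$ form a smooth family. By Lemma 4.1 we can choose $Y=Y_t$ with the following properties:

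- $Y^\circ=Y\cap V^\circ$ is nonempty, and (A) holds for $(V^\circ,Y^\circ)$;
- $t$ is Galois generic for $\mathcal R\oplus\mathcal H$, and also for the sheaf with stalks $\bigoplus_eH^{2e}(\bar{\mathcal Z}_{Y_t})(e)$.

Being ample, $Y$ meets every fibre of $V\to B$. So $\beta$ lifts to a point $(\beta,w)\in Y(K)$. This point is generic on $Y$, and in particular $w\in W'(K)$.

Suppose that the conclusion fails for this $w$. Apply Lemma 3.5 with $D=Y^\circ$ and $Z'$ empty. We obtain a dense affine open $U\subset Y^\circ$ and a relative $n$-cycle $z$ on $\mathcal Z_U$ with $\theta(\xi)|_U=\theta(g_*z)$. Replace $z$ by its closure in $\mathcal Z_Y$. Restricting $[z]$ to $M'$ gives a class $c\in H^0(Y^\circ,\mathcal L)$, and
$$\theta(\xi)=c\circ\alpha\quad\text{on }U.\tag{6.1.1}$$

*Step 3: the class $c$ extends to $V_1^\circ$.* The class of $z$ in $\bigoplus_eH^{2e}(\bar{\mathcal Z}_Y)(e)$ is fixed by $G_k$. By the choice of $t$ it is monodromy invariant. The total space of the family $\mathcal Z_{Y_t}$ is compactified by the incidence variety over the complete linear system, which is a projective bundle over $\mathcal Z_V$. The cohomology of this bundle is generated by that of $\mathcal Z_V$ and by the hyperplane class of the linear system. The latter class vanishes on $\mathcal Z_Y$. By (B), the class of $z$ therefore comes from $\bar{\mathcal Z}_V$. Consequently the image of $c$ in $H^0(\bar Y^\circ,\mathcal L)$ extends to $\bar V^\circ$.

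By (A), the complex $R\Gamma(\bar V^\circ,\bar Y^\circ;\mathcal L)$ lies in degrees $\ge\nu+(1-\nu)=1$. Hence
$$H^1(V^\circ,Y^\circ;\mathcal L)\to H^1(\bar V^\circ,\bar Y^\circ;\mathcal L)$$
is injective. The obstruction to extending $c$ to $V^\circ$ lies in the first group and has image zero in the second. So $c$ extends to $V^\circ$.

By (A) again, $R\Gamma(\bar V_1^\circ,\bar V^\circ;\mathcal L)$ lies in degrees $\ge2$. Thus $H^1(V_1^\circ,V^\circ;\mathcal L)=0$, and $c$ extends further to a class $\tilde c\in H^0(V_1^\circ,\mathcal L)$.

*Step 4: conclusion.* Put
$$\theta=\theta(\xi)-\tilde c\circ\alpha\in\Theta(V_1^\circ).$$
It vanishes on $U$ by (6.1.1). By Theorem 4.2, its geometric part vanishes on a dense open subset of $V^\circ$. By Lemma 3.2 and (3.3.1), it vanishes on $V^\circ$. Since $H^\nu(\bar V_1^\circ)\to H^\nu(\bar V^\circ)$ is injective by (A), we get $\bar\theta=0$.

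Now restrict to the geometric fibre $\{\bar b\}\times\bar W'$. At $\bar b$, the morphism $\alpha$ goes from $T[-\nu]$ to a complex of vector spaces with no cohomology in degree $\nu$. It is therefore zero. So on this fibre $\bar\theta$ is $\xi^*:T\to H^\nu(\bar W')$, which is nonzero by (3.3.2). This is a contradiction. $\square$

*Proof of Theorem 0.3.* Apply Proposition 6.1 to the data of Lemma 2.2(c). The class $\xi(w)$ lies in $\mathcal K^{r,\nu}(X)$ by Lemma 2.1. $\square$

*Proof of Theorem 0.4.* Suppose first that $\operatorname{trdeg}K=\nu-1$ and $X=X_{o,K}$. Embed $K$ in $\mathbb C$. Let $W\subset X_o$ be a general linear section of dimension $\nu$, and let $\xi$ be the graph of the inclusion. Then $\xi^{\nu,0}\ne0$ by weak Lefschetz. Apply Proposition 6.1 to a resolution of the components of $Z$. It gives a point of $X(K)$ whose class is not supported on $Z$.

Now let $\operatorname{trdeg}K\ge\nu$, and suppose that $\mathrm{CH}_0(X)$ is supported on $Z$. Field extensions are injective on $\mathrm{CH}_0(X\setminus Z)$. So we may assume that $\tau=\operatorname{trdeg}K$ is finite. Spread $X$ to a smooth projective family $\mathcal X\to B$, where $B$ is a smooth $\overline{\mathbb Q}$-variety, $K$ is the algebraic closure of $\overline{\mathbb Q}(B)$, and $Z$ is defined over $\overline{\mathbb Q}(B)$.

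Blow up a point $b\in B(\overline{\mathbb Q})$, and extend the valuation of the exceptional divisor to $K$. The residue field $K_1$ is algebraically closed of transcendence degree $\tau-1$. The reduction of $X$ is $X_1=\mathcal X_b\times_{\overline{\mathbb Q}}K_1$, which has the same Hodge numbers as $X$.

The specialization map $\mathrm{CH}_0(X)\to\mathrm{CH}_0(X_1)$ ([Fu], §20.3) sends each point to its reduction. It is surjective by Hensel's lemma. Thus $\mathrm{CH}_0(X_1)$ is supported on the reduction of $Z$, which has dimension less than $\nu$. Repeating this step brings us to the first case, and so to a contradiction. $\square$

## §7. Examples

**Corollary 7.1.** *Let $X$ be defined over $\overline{\mathbb Q}$. In each of the following cases $\mu_X^{r,\nu}\ne0$, so that Theorems 0.1 and 0.3 apply.*

(i) *$C(X)$ holds, and $\xi^{\nu,0}\ne0$ for some $V\in\mathcal C$ and some $\xi\in\mathrm{CH}^r(V\times X)$.*

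(ii) *$r=d$ and $H^0(X,\Omega^\nu)\ne0$, and either $\nu=2$ or there is a dominant rational map $\tilde X\dashrightarrow X$ such that $C(\tilde X)$ holds.*

(iii) *$B(X)$ holds, $H^0(X,\Omega^\nu)\ne0$, and $\nu\le r\le d$.*

(iv) *$X$, $r$ and $\nu$ are as in* [LS], *Theorem 0.3.*

*Proof.* We verify Lemma 2.2(b).

In case (i), compose $\xi$ with $\pi^\nu$, where $\pi$ induces the projector onto $H^{2r-\nu}(X)$, and use (1.1).

In case (ii), let $\pi$ induce the projector onto $H^{2\dim\tilde X-\nu}(\tilde X)$, and compose $\pi^\nu$ with the graph of the rational map. The resulting correspondence acts on holomorphic $\nu$-forms by pull-back, which is injective. If $\nu=2$, take $\tilde X=X$ and let $\pi$ be the diagonal minus the projectors onto $H^{2d}$ and $H^{2d-1}$. These two projectors are always algebraic [Kl].

In case (iii), $B(X)$ provides an algebraic isomorphism $H^{2d-\nu}(X)\to H^\nu(X)$. Follow it by cup product with the $(r-\nu)$-th power of the hyperplane class. By hard Lefschetz, the composite is injective on $H^{d-\nu,d}(X)\ne0$. So (i) applies.

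In case (iv), the cylinder correspondence in the proof of [LS], Corollary 4.6 satisfies (i). $\square$

Theorem 0.4 of [LS] is the special case $V=\Gamma\times S$ of (i). Part (iii) covers every smooth complete intersection over $\overline{\mathbb Q}$ of dimension $d\ge2$ and positive geometric genus, with $r=\nu=d$. We end by showing that such varieties can lie outside the reach of that theorem. The argument is a Galois version of one due to Deligne, which is developed in [Sch].

**Example 7.2.** Let $X\subset\mathbb P^{d+1}$ be a smooth hypersurface over $\mathbb Q$ of degree at least $d+3$, with $d\ge2$. By Lemma 4.1 we may choose it Galois generic for its primitive cohomology $A$. By [Be], the Lie algebra of the Zariski closure of the Galois image contains the simple Lie algebra $\mathfrak s=\mathfrak{so}(A)$ or $\mathfrak{sp}(A)$.

Suppose that the hypothesis of [LS], Theorem 0.4 holds with $r=\nu=d$. Then, over some finitely generated field, $A$ embeds in $H_1\otimes H_2$, where $H_1$ and $H_2$ are the semisimplifications of $H^1(\bar\Gamma)$ and $H^{d-1}(\bar S)$. After a finite extension, the Zariski closure of the Galois image on $A\oplus H_1\oplus H_2$ is connected and reductive. Its Lie algebra has $\mathfrak s$ as a simple factor, and this factor acts nontrivially on some $H_i$. So $\mathfrak s$ is a subrepresentation of $\mathrm{End}(H_i)$, whose Hodge–Tate weights have absolute value at most $d-1$.

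On the other hand, $\mathfrak s$ is isomorphic to $(\wedge^2A)(d)$ or to $(\mathrm{Sym}^2A)(d)$. Since $h^{d,0}(X)\ge2$, it has the weight $d$. This is a contradiction. So no such curve $\Gamma$ exists, while $\ker\phi_X^{d,d}$ has dimension $2^{\aleph_0}$ by Corollary 7.1(iii).
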